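\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\qb}{\bar{q}}
\newcommand{\CT}{C^{\mathrm{causal}}_{\mathrm{Tx}}}
\newcommand{\CC}{C^{\mathrm{causal}}_{\mathrm{TxRx}}}
\newcommand{\CN}{C^{\mathrm{noncausal}}_{\mathrm{TxRx}}}
\newcommand{\GT}{G_{\mathrm{Tx}}}
\newcommand{\GC}{G_{\mathrm{c}}}
\newcommand{\GN}{G_{\mathrm{nc}}}

\begin{document}
\title{The Gap to AWGN Capacity of the Energy Harvesting Channel with a Finite Battery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how far the capacity of a Gaussian channel with i.i.d.\ energy arrivals $E_t$ and a battery of size $\bar B$ can fall below $\frac12\log(1+\mu)$, where $\mu=\E[\min\{E_t,\bar B\}]$. The best previous bounds on this gap are $3.85$ bits when only the transmitter observes the arrivals, and $1.77$ bits when the receiver observes them too. In the second case we find the worst gap exactly. It equals $\frac12\log(\pi e/2)\approx1.047$ bits, for causal and noncausal observation alike, and we also give its exact value for every ratio $\mu/\bar B$. In the first case we lower the bound to $1.18$ bits. We also show that the gap can then exceed $1.06$ bits, so the constant $\frac12\log(\pi e/2)$ does not carry over. The exact constant for this case remains open.
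\end{abstract}

\section{Introduction}

A transmitter that runs on harvested energy has no fixed power budget. Its energy comes in random amounts $E_t$ and is kept in a battery of size $\bar B$, and each symbol must be paid for out of the current charge. No simple expression is known for the capacity of the additive white Gaussian noise (AWGN) channel under this constraint. Shaviv, Nguyen and \"Ozg\"ur \cite{SNO} showed that for i.i.d.\ arrivals and unit noise variance,
\begin{equation}\label{eq:approx}
C\approx\tfrac12\log(1+\mu),\qquad \mu=\E[\min\{E_t,\bar B\}].
\end{equation}
The right side is an upper bound. They proved that it is at most $3.85$ bits too large, or $2.85$ bits if the receiver observes the arrivals. With the power control policy of \cite{SO}, the second constant drops to $1.77$.

At high signal-to-noise ratio (SNR), $3.85$ bits correspond to $23$ dB, and \cite{SNO} asks whether the approximation can be made much tighter. This raises three questions:
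\begin{itemize}
\item What is the largest error that \eqref{eq:approx} actually makes?
\item Which arrival distributions cause it?
\item Does the largest error grow when the receiver cannot see the arrivals?
\end{itemize}

\subsection{Our Contribution}

When the receiver observes the arrivals, we show that the largest error is exactly $\frac12\log(\pi e/2)$. The plain amplitude-constrained channel already has this gap, so random arrivals add nothing to the worst case. For each value of $\mu/\bar B$, the worst case is Bernoulli arrivals at high SNR. The earlier bound pays $0.72$ bits for power control and another $1.05$ bits for keeping each symbol below its allotted power. We treat the two problems together, by spending a \emph{random} fraction of the battery on each symbol and keeping the remainder.

When only the transmitter observes the arrivals, we show that the error is at most $1.18$ bits. The scheme in \cite{SNO} pays for the entropy of its power allocation. Ours treats each symbol as a floating-point number: the message determines the mantissa, and the transmitter picks an exponent that the battery can afford. The receiver's uncertainty about the exponent is offset by the entropy that the exponent adds to the input.

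Finally, we answer the third question affirmatively. Without receiver information, the error exceeds $1.06$ bits for a Bernoulli process that recharges the battery with probability $0.95$. We do not determine the optimal constant in this case, but we confine it to $(1.06,1.18]$.

\subsection{Related Work}

Ozel and Ulukus \cite{OU} found the capacity for an infinite battery. Constant-gap approximations for a finite battery began with Dong, Farnia and \"Ozg\"ur \cite{DFO}, who obtained $2.58$ bits for Bernoulli arrivals. The general case was treated in \cite{SNO} and extended to multiple access in \cite{ISO}. Shaviv and \"Ozg\"ur \cite{SO} analyzed the policy that spends a fixed fraction of the battery. We borrow their observation that concavity makes Bernoulli arrivals the worst case.

For Bernoulli arrivals known to the receiver, \cite{SO2,SOP} decompose the channel into epochs between recharges. They bound its capacity within $1.05$ bits of the optimal power control throughput, which is a smaller benchmark than \eqref{eq:approx}. Our noncausal formula is the high-SNR form of their decomposition, and the new point there is that no other distribution is worse. For constant arrivals, Jog and Anantharam \cite{JA} combine the volume of the feasible set with the entropy power inequality (EPI), as we do in Section~\ref{sec:rx}. They also prove the high-SNR gap $\frac12\log(\pi e/2)$ of the amplitude-constrained channel, which Smith \cite{Smith} had observed.

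Our mantissa coding is dithered modulo precoding \cite{Tom,ESZ}, applied to the logarithm of the amplitude. For the binary noiseless channel with a unit battery, Tutuncuoglu et al.\ \cite{TOYU} use a modulo code in time, and they obtain a converse from the information that leaks about the arrivals. Section~\ref{sec:converse} uses this leakage idea. The capacity of that binary channel has since been computed numerically \cite{SSP}.

\subsection{Organization of the Paper}

Sections~\ref{sec:model} and~\ref{sec:main} give the model and the results. Section~\ref{sec:rx} treats a receiver that observes the arrivals. Sections~\ref{sec:tx} and~\ref{sec:converse} give achievability and the converse for a receiver that does not.

\section{System Model}\label{sec:model}

We write $X^n=(X_1,\dots,X_n)$, $H_2$ for the binary entropy function, and $\omega_k=\pi^{k/2}/\Gamma(k/2+1)$ for the volume of the unit ball in $\mathbb R^k$. Theorems are stated in bits, with $\log=\log_2$. From Section~\ref{sec:rx} on we work in nats.

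The output is $Y_t=X_t+N_t$, where the $N_t$ are independent standard Gaussians. An input is \emph{feasible} if
\[
X_t^2\le B_t,\qquad B_{t+1}=\min\{B_t-X_t^2+E_{t+1},\bar B\}.
\]
As in \cite{SNO}, the arrivals $E_t\ge0$ are i.i.d., take finitely many values, and have positive mean. The capacity is denoted by $\CT$ when only the transmitter observes the arrivals, and does so causally. It is denoted by $\CC$ or $\CN$ when both ends observe them, causally or noncausally.

\subsection{Capacity Expressions}

\begin{proposition}[{\cite[Theorems 1 and 2, Proposition 1]{SNO}}]\label{prop:known}
The three capacities are at most $\frac12\log(1+\mu)$ and do not depend on the initial charge. They are given by
\[
\CT=\lim_{n\to\infty}\frac1n\sup I(U;Y^n),\qquad
\CC,\ \CN=\lim_{n\to\infty}\frac1n\sup I(X^n;Y^n|E^n),
\]
with suprema over feasible inputs. For $\CT$, the strategy $U$ is independent of $E^n$, and $X_t$ is a function of $(U,E^t)$. For $\CC$, the inputs $X^t$ are independent of future arrivals given $E^t$. For $\CN$ there is no further restriction.
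\end{proposition}

\subsection{Normalized Model}

We take $B_1=\bar B$ and put
\[
x_t=X_t/\sqrt{\bar B},\qquad b_t=B_t/\bar B,\qquad \xi_t=\min\{E_t,\bar B\}/\bar B,\qquad q=\mu/\bar B,\qquad \qb=1-q.
\]
Then $\xi_t\in[0,1]$ has mean $q$, and the constraints become $x_t^2\le b_t$ and $b_{t+1}=\min\{1,b_t-x_t^2+\xi_{t+1}\}$. We call the arrivals \emph{Bernoulli} if $\xi_t\in\{0,1\}$.

\begin{lemma}\label{lem:chord}
If $\Phi$ is concave on $[0,1]^k$, then among all arrival distributions with mean $q$, the Bernoulli one minimizes $\E\Phi(\xi^k)$. In particular, if $g$ is concave and nondecreasing and $y\le1$, then
\begin{equation}\label{eq:chord}
\E\, g(\min\{1,y+\xi_t\})\ge\qb\, g(y)+q\,g(1).
\end{equation}
\end{lemma}
\begin{proof}
A concave $\varphi$ satisfies $\varphi(\xi)\ge(1-\xi)\varphi(0)+\xi\varphi(1)$. Apply this to each coordinate in turn.
\end{proof}

\section{Main Results}\label{sec:main}

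\begin{theorem}\label{thm:main}
For every battery size and every i.i.d.\ arrival process,
\begin{gather}
\tfrac12\log(1+\mu)-1.18\le\CT\le\tfrac12\log(1+\mu),\label{eq:main1}\\
\tfrac12\log(1+\mu)-\tfrac12\log\tfrac{\pi e}{2}\le\CC\le\CN\le\tfrac12\log(1+\mu).\label{eq:main2}
\end{gather}
The constant in \eqref{eq:main2} is optimal for both capacities. The constant in \eqref{eq:main1} cannot be replaced by $1.06$.
\end{theorem}

The lower bounds extend to arbitrary arrival distributions. Indeed, the transmitter may round $\xi_t$ down to a finite grid, and this changes $\mu$ as little as we wish.

We prove Theorem~\ref{thm:main} by studying each ratio $q$ separately. Let $\GT(q)$, $\GC(q)$ and $\GN(q)$ be the suprema of $\frac12\log(1+\mu)-C$ over all battery sizes and arrival distributions with $\mu/\bar B=q$, for $C=\CT$, $\CC$ and $\CN$ respectively. Clearly $\GN\le\GC\le\GT$. The two smaller quantities can be found exactly.

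\begin{theorem}\label{thm:rx}
Let $Z_q=\int_{-1}^1(1-v^2)^{\qb/(2q)}\,dv$. For $0<q\le1$,
\[
\GC(q)=\tfrac12\log(2\pi eq)-\log Z_q,\qquad
\GN(q)=\tfrac12\log(2\pi eq)-\sum_{k\ge1}q^2\qb^{\,k-1}\log\omega_k .
\]
Both suprema are approached by Bernoulli arrivals as $\bar B\to\infty$. Each of the two capacities is at least $\frac12\log(1+2^{-2G}\mu)$, where $G$ is the corresponding gap. The function $\GC$ increases from $\frac12\log e$ at $q=0^+$ to $\frac12\log\frac{\pi e}2$ at $q=1$.
\end{theorem}

In particular, $\CC\ge\frac12\log(1+\frac{2}{\pi e}\mu)$, which remains informative at low SNR. The next two theorems bound $\GT$ from both sides.

\begin{theorem}\label{thm:tx}
We have $\GT(q)\le1.18$ for all $q$. Moreover, $\limsup_{q\to0}\GT(q)\le\frac12\log e$, and as $q\to1$,
\begin{equation}\label{eq:near1}
\GT(q)\le\tfrac12\log\tfrac{\pi e}2+\left(1-\tfrac\pi4\right)\qb\log\tfrac1{\qb}+O(\qb).
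\end{equation}
\end{theorem}

\begin{theorem}\label{thm:converse}
For all $q$,
\[
\GT(q)\ge\frac12\log\frac{2\pi eq}{\pi+(4-\pi)2^{-2H_2(q)/q}} .
\]
\end{theorem}

Expanding this bound at $q=1$ shows that \eqref{eq:near1} holds with equality. Since $\GT\ge\GC$, we also have $\GT(q)\to\frac12\log e$ as $q\to0$. Thus Theorem~\ref{thm:tx} is sharp at both ends of the range.

At $q=0.95$, Theorem~\ref{thm:converse} gives $\GT>1.064$. Also $\GN(1)=\GC(1)=\frac12\log\frac{\pi e}2$. Theorem~\ref{thm:main} therefore follows from Theorems~\ref{thm:rx}--\ref{thm:converse} and Proposition~\ref{prop:known}.

\section{Arrivals Known to the Receiver: Proof of Theorem~\ref{thm:rx}}\label{sec:rx}

Put $a=\qb/(2q)$, and let
\[
\chi_{\rm c}=\ln Z_q,\qquad \chi_{\rm nc}=\sum_{k\ge1}q^2\qb^{\,k-1}\ln\omega_k .
\]

\subsection{Lower Bounds on Capacity}

Suppose that feasible inputs satisfy $\liminf\frac1nh(x^n|E^n)\ge\chi$, and put $G=\frac12\ln(2\pi eq)-\chi$. Apply the EPI \cite{CT} to each realization of $E^n$, and average using the convexity of $u\mapsto\ln(1+e^u)$. This gives
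\[
C\ge\frac12\ln\Big(1+\frac{\bar Be^{2\chi}}{2\pi e}\Big)=\frac12\ln(1+e^{-2G}\mu).
\]
The upper bound in Proposition~\ref{prop:known} forces $G\ge0$, and hence $C\ge\frac12\ln(1+\mu)-G$. It remains to reach $\chi_{\rm c}$ and $\chi_{\rm nc}$.

\subsubsection{Causal Information}
Let the $V_t$ be i.i.d.\ with density $(1-v^2)^a/Z_q$ on $(-1,1)$, and send $x_t=\sqrt{b_t}\,V_t$. This input is feasible. By \eqref{eq:chord},
\[
\E\ln b_{t+1}\ge\qb\,\big(\E\ln b_t+\E\ln(1-V_1^2)\big).
\]
Since $b_1=1$, induction gives $\E\ln b_t\ge2a\,\E\ln(1-V_1^2)$. Therefore
\[
h(x^n|E^n)=\sum_{t=1}^n\big[h(V_t)+\tfrac12\E\ln b_t\big]\ge n\big[h(V_1)+a\,\E\ln(1-V_1^2)\big]=n\ln Z_q .
\]

\subsubsection{Noncausal Information}
Unrolling the battery recursion shows that the feasible inputs form the set
\[
\mathcal S(\xi^n)=\Big\{x^n:\ \sum_{j=i}^tx_j^2\le1+\sum_{j=i+1}^t\xi_j\ \text{ for }1\le i\le t\le n\Big\}.
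\]
Take $x^n$ uniform on this set. The constraints are jointly convex in $(x^n,\xi^n)$, so $\ln\operatorname{vol}\mathcal S(\xi^n)$ is concave by the Brunn--Minkowski inequality. By Lemma~\ref{lem:chord}, we may assume that the arrivals are Bernoulli.

The recharges then cut the $n$ slots into epochs, and $\mathcal S(\xi^n)$ is a product of unit balls, one for each epoch. The expected number of epochs of length $k$ is
\begin{equation}\label{eq:epochs}
nq^2\qb^{\,k-1}+O(k\qb^{\,k-1}),
\end{equation}
uniformly in $n$ and $k$. Hence $\frac1n\E\ln\operatorname{vol}\mathcal S(\xi^n)\to\chi_{\rm nc}$.

\subsection{Upper Bounds on Capacity}\label{sec:upper}

Let the arrivals be Bernoulli, and put $\sigma=\bar B^{-1/4}<1$. Here $o(1)$ denotes a term that vanishes as $n\to\infty$ and then $\bar B\to\infty$, uniformly over inputs.

We first make the noise bounded. Write $N_t=N_t'+2Q_t/\sigma$, where $Q_t$ is an integer and $|N_t'|\le1/\sigma$. Then $H(Q_t)=o(1)$, and $y_t=x_t+\sigma^2N_t'$ satisfies $|y_t-x_t|\le\sigma$. Conditioning on $Q^n$ lowers $h(Y^n)$ by at most $H(Q^n)$, so
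\begin{equation}\label{eq:trunc}
\frac1n\big[h(Y^n)-h(N^n)\big]\le\frac12\ln\frac{\bar B}{2\pi e}+\frac1nh(y^n)+o(1).
\end{equation}
The same inequality holds conditionally on $E^n$. Since $\ln(1+\mu)\ge\ln(q\bar B)$, it suffices to prove that $\frac1nh(y^n|E^n)$ is at most $\chi_{\rm c}+o(1)$ or $\chi_{\rm nc}+o(1)$, respectively.

\subsubsection{Causal Information}
Define $s_1=1+\sqrt\sigma$ and
\[
s_{t+1}=\begin{cases}1+\sqrt\sigma&\text{if }\xi_{t+1}=1,\\ s_t+3\sigma-y_t^2&\text{if }\xi_{t+1}=0.\end{cases}
\]
Because $y_t^2\le x_t^2+3\sigma$, induction gives $s_t\ge b_t+\sqrt\sigma$ and $s_t+3\sigma-y_t^2\ge\sqrt\sigma$. Note that $s_t$ is a function of $(y^{t-1},E^t)$.

Entropy is at most the cross-entropy against any density. We use the density
\[
y\mapsto\frac{(s_t+3\sigma-y^2)^a}{Z_q\,(s_t+3\sigma)^{a+1/2}}\qquad\text{on }y^2<s_t+3\sigma,
\]
and obtain
\[
h(y_t|y^{t-1},E^n)\le\ln Z_q+\frac1{2q}\E\ln(s_t+3\sigma)-\frac{\qb}{2q}\E\ln(s_t+3\sigma-y_t^2).
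\]
By causality, $\xi_{t+1}$ is independent of $(s_t,y_t)$. Hence
\[
\qb\,\E\ln(s_t+3\sigma-y_t^2)=\E\ln s_{t+1}-q\ln(1+\sqrt\sigma).
\]
Also $\ln(s_t+3\sigma)\le\ln s_t+3\sqrt\sigma$. It follows that
\[
h(y_t|y^{t-1},E^n)\le\ln Z_q+\frac1{2q}\big(\E\ln s_t-\E\ln s_{t+1}\big)+\frac{2\sqrt\sigma}{q}.
\]
The middle term telescopes, and $s_{n+1}\ge\sqrt\sigma$. This proves the bound.

\subsubsection{Noncausal Information}
In an epoch of length $k$, the inputs lie in the unit ball. The $y_t$ of that epoch therefore lie in a ball of radius $1+\sigma\sqrt k$, and have entropy at most $\ln\omega_k+\sigma k^{3/2}$. Summing over epochs with \eqref{eq:epochs} proves the bound.

\subsection{Monotonicity of the Gap}

With $u=1/(2q)$ we have $Z_q=\sqrt\pi\,\Gamma(u+\frac12)/\Gamma(u+1)$, so
\[
\GC=\frac12+\ln\frac{\Gamma(u+1)}{\sqrt u\,\Gamma(u+\frac12)},\qquad
\frac{d\GC}{du}=\int_0^\infty e^{-ut}\Big(\frac1{1+e^{t/2}}-\frac12\Big)dt<0 .
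\]
The derivative comes from the standard integral for a difference of digamma values. Finally, $\GC=\frac12\ln\frac{\pi e}2$ at $u=\frac12$, and $\GC\to\frac12$ as $u\to\infty$. This completes the proof of Theorem~\ref{thm:rx}.

\section{Mantissa Coding: Proof of Theorem~\ref{thm:tx}}\label{sec:tx}

We now turn to $\CT$. We give one scheme for $q\le\frac12$ and another for $q\ge\frac12$. Each has a gap of at most $0.817$ nats, which is less than $1.18$ bits.

\subsection{A General Bound}

In the following lemma, $V^n$ holds the mantissas, $K$ holds the exponents, and $W$ is a dither. The dither is part of the strategy, so no common randomness is needed.

\begin{lemma}\label{lem:mantissa}
Let $V^n$, $W$ and $E^n$ be independent, with $V^n\in\mathbb R^n$ of finite differential entropy. Consider a feasible causal input with strategy $U=(V^n,W)$, of the form
\[
x^n=\psi_{K,W}(V^n),
\]
where $K$ is a countably valued function of $(U,E^n)$. Suppose that for each $w$, the maps $\psi_{k,w}$ are diffeomorphisms from open subsets of $\mathbb R^n$ onto pairwise disjoint sets. Let $J$ be the absolute Jacobian determinant of $\psi_{K,W}$ at $V^n$, and assume $\E|\ln J|<\infty$. Then
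\[
\frac12\ln(1+\mu)-\frac1nI(U;Y^n)\le\frac12\ln\Big(2\pi e\Big(q+\frac1n\Big)\Big)-\frac1n\big[h(V^n)+\E\ln J\big].
\]
\end{lemma}

\begin{proof}
The entropy $H(K|U)$ is finite, because $E^n$ takes finitely many values. Since the images are disjoint, the density of $x^n$ given $W=w$, at the point $\psi_{k,w}(v)$, is
\[
\frac{p_{V^n}(v)\Pr(K=k\,|\,V^n=v,W=w)}{|\det\psi_{k,w}'(v)|}.
\]
Taking expected logarithms gives
\begin{equation}\label{eq:hx}
h(x^n)\ge h(x^n|W)=h(V^n)+\E\ln J+H(K|U).
\end{equation}
Let $\rho=\bar Be^{2h(x^n)/n}/(2\pi e)$. We have $h(Y^n|U)\le h(N^n)+H(K|U)$, so the EPI gives
\[
\frac1nI(U;Y^n)\ge\frac12\ln(1+\rho)-\frac1nH(K|U).
\]
Feasibility implies $\E\|x^n\|^2\le1+nq$, and hence $\rho\le\mu_n:=\bar B(q+1/n)$. Therefore
\[
\ln(1+\rho)\ge\ln(1+\mu_n)-\ln(\mu_n/\rho)\ge\ln(1+\mu)-\ln(\mu_n/\rho).
\]
When we substitute \eqref{eq:hx}, the terms $H(K|U)$ cancel and the lemma follows.
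\end{proof}

\subsection{The Scale-Invariant Scheme}

Fix a block length $d$ and parameters $\ell>0$ and $0<\tau\le1$. Each block gets an independent mantissa $V\in\mathbb R^d$, whose law is rotation invariant with $\ln\|V\|^2$ uniform on $(-\ell,0)$. If the block starts with charge $b$, we send
\[
x=e^{-\ell K/2}V,
\]
where $K$ is the least integer that makes $\|x\|^2<\tau b$. This input is feasible, and different exponents give disjoint spherical shells. No dither is used.

The vector $S=x/\sqrt b$ is independent of $b$ and rotation invariant, and $\ln\|S\|^2$ is uniform on $[\ln\tau-\ell,\ln\tau)$. The mantissa has density $2/(\omega_d\,d\ell\,\|v\|^d)$, and the Jacobian is $(\|x\|/\|V\|)^d$. So each block contributes
\begin{equation}\label{eq:block}
\ln\frac{\omega_d\,d\ell}{2}+\frac d2\Big(\ln\tau-\frac\ell2+\E\ln b\Big)
\end{equation}
to $h(V^n)+\E\ln J$.

To bound $\E\ln b$, define
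\[
L_j=-\E\ln\big(1-S_{d-j+1}^2-\dots-S_d^2\big),\qquad 1\le j\le d.
\]
Given $b$ and $x$, the charge $b'$ at the start of the next block is a positive concave function of the $d$ intervening arrivals. By Lemma~\ref{lem:chord}, we may bound $\E\ln b'$ by taking those arrivals to be Bernoulli. With probability $\qb^{\,d}$ there is no recharge, and $b'=b(1-\|S\|^2)$. With probability $q\qb^{\,j}$, for $0\le j<d$, exactly $j$ symbols follow the last recharge, and $b'\ge1-\sum_{i>d-j}S_i^2$. Hence
\[
\E\ln b'\ge\qb^{\,d}(\E\ln b-L_d)-\sum_{j=1}^{d-1}q\qb^{\,j}L_j .
\]
By induction, every block satisfies $\E\ln b\ge-\Lambda$, where
\begin{equation}\label{eq:Lambda}
\Lambda=\frac{\qb^{\,d}L_d+\sum_{j=1}^{d-1}q\qb^{\,j}L_j}{1-\qb^{\,d}}\le\frac{\qb}{dq}L_d .
\end{equation}
The inequality uses $L_j\le(j/d)L_d$. This holds because $-\ln(1-yz)\le-z\ln(1-y)$ for $z\in[0,1]$, and because $S$ is rotation invariant. Lemma~\ref{lem:mantissa} and \eqref{eq:block} now give
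\begin{equation}\label{eq:scheme1}
\GT(q)\le\frac12\ln\frac{2\pi eq}{\tau}-\frac1d\ln\frac{\omega_d\,d\ell}{2}+\frac\ell4+\frac\Lambda2 .
\end{equation}

\subsubsection{The Range $q\le1/2$}
Take $d=2$ and $\ell=2.6$. Then \eqref{eq:scheme1} yields
\begin{equation}\label{eq:d2}
\GT(q)\le\tfrac12\ln(2eq/\tau)+0.1723+\Lambda/2 .
\end{equation}
Expanding the logarithms gives
\[
L_2=\frac1\ell\sum_{k\ge1}\frac{\tau^k(1-e^{-k\ell})}{k^2},\qquad
L_1=\frac1\ell\sum_{k\ge1}\binom{2k}{k}4^{-k}\,\frac{\tau^k(1-e^{-k\ell})}{k^2}.
\]

For $q\le\frac14$, take $\tau=4q$. Then $L_2\le(\tau+0.645\tau^2)/\ell$, and \eqref{eq:Lambda} gives
\[
\Lambda\le\frac{2}{2.6}(1-q)(1+2.58q)\le0.95 .
\]
So \eqref{eq:d2} is at most $0.801$.

For $\frac14\le q\le\frac12$, take $\tau=1$. Since $\binom{2k}k4^{-k}\le\frac5{16}$ for $k\ge3$,
\[
L_2\le\frac{\frac{\pi^2}6-e^{-\ell}}{\ell}<0.605,\qquad
L_1\le\frac{\frac12+\frac3{32}+\frac5{16}\big(\frac{\pi^2}6-\frac54\big)-\frac12e^{-\ell}}{\ell}<0.262 .
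\]
The definition of $\Lambda$ then gives
\[
\Lambda\le\frac{0.3025}{q}+\frac{0.0405}{2-q}-0.343 .
\]
The resulting bound in \eqref{eq:d2} is convex in $\ln q$. It is below $0.771$ at $q=\frac14$ and below $0.817$ at $q=\frac12$, so it is below $0.817$ throughout.

\subsubsection{The Limit $q\to0$}
Fix $d$, and take $\tau=dq$ and $\ell=4/d$. Since $L_d\le-\ln(1-dq)$, \eqref{eq:Lambda} and \eqref{eq:scheme1} give
\[
\limsup_{q\to0}\GT(q)\le\frac12\ln\frac{2\pi e}{d}-\frac1d\ln(2\omega_d)+\frac1d+\frac12 .
\]
As $d\to\infty$ we have $\omega_d^{2/d}\sim2\pi e/d$, so the right side tends to $\frac12$.

\subsection{The Reserve Scheme}

When $q$ is large the battery is usually close to full. It is then better to send most mantissas at a fixed scale, and to keep a small reserve for the slots in which this is impossible.

Fix $c\in\{0,\frac23,1\}$ and $\theta\in(0,1)$, and put
\[
f(v)=\alpha(1-cv^2),\qquad \alpha=\frac3{3-c},\qquad p=\int_0^\theta f(v)\,dv,\qquad \kappa=(1+4\theta^2)^{-1/2}.
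\]
Note that $f$ is a density on $(0,1)$. The mantissas $V_t$ are i.i.d.\ and symmetric, and $|V_t|$ has density $f/(1-p)$ on $(\theta,1)$. The dithers $W_t$ are i.i.d.\ uniform on $(0,1)$.

The transmitter keeps a main account $m_t$ and a reserve $r_t$. Both start at $1$, receive $\xi_t$ in each later slot, and are capped at $1$. The rule in slot $t$ is as follows.
\begin{itemize}
\item If $V_t^2\le m_t$, set $K_t=0$, send $x_t=\kappa V_t$, and subtract $V_t^2$ from the main account.
\item Otherwise we say that there is an \emph{outage}. Let $K_t\ge1$ be the least integer for which $T_t=e^{2(W_t+|V_t|-K_t)}$ is below $\sqrt{r_t}$. Send $x_t=\kappa\theta\operatorname{sgn}(V_t)\,T_t$, and subtract $T_t^2/4$ from the reserve.
\end{itemize}
Since $1-\kappa^2=4\theta^2\kappa^2$, induction gives $b_t\ge\kappa^2m_t+(1-\kappa^2)r_t$. So the input is feasible.

The first rule gives $|x_t|>\kappa\theta$, and the second gives $|x_t|<\kappa\theta$. In an outage, $x_t$ and $W_t$ determine $|V_t|-K_t$, and hence $K_t$. Thus Lemma~\ref{lem:mantissa} applies. The Jacobian factor $J_t$ of slot $t$ is $2\kappa\theta T_t$ in an outage and $\kappa$ otherwise.

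Let $P_t$ be the probability of an outage in slot $t$. Because of the dither, in an outage $\ln(T_t/\sqrt{r_t})$ is uniform on $[-2,0)$, whatever $V_t$ and the past may be. Since $r_t\le1$, this gives
\[
\E\ln J_t\ge\ln\kappa-P_t\ln\frac e{2\theta}+\frac12\E\ln r_t .
\]
In an outage, $T_t^2/r_t$ has conditional mean below $\frac14$. Also $-\ln(1-y/4)\le y\ln\frac43$ for $y\in[0,1]$. An outage therefore lowers $\ln r_t$ by at most $0.072$ on average, and \eqref{eq:chord} gives
\[
\E\ln r_{t+1}\ge\qb\,(\E\ln r_t-0.072P_t).
\]
Summing over $t$, with $r_1=1$, yields $\sum_{t\le n}\E\ln r_t\ge-0.072(\qb/q)\sum_{t\le n}P_t$. It remains to bound the frequency of outages.

\begin{lemma}\label{lem:outage}
Suppose that $\nu:=\qb/(q(1-p))\le1.1$. For every arrival distribution with mean $q$,
\[
\limsup_{n\to\infty}\frac1n\sum_{t=1}^nP_t\le\frac{\lambda}{1-p},\qquad
\lambda=\begin{cases}(1-\frac\pi4)\nu&\text{if }c=0,\\ 0.1105\,\nu&\text{if }c=\frac23,\\[2pt] 0.0428\,\nu+\dfrac{0.0284\,\nu^2}{1+0.31\nu}&\text{if }c=1.\end{cases}
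\]
\end{lemma}

The proof is in the Appendix. Since $h(V_t)=\ln2+h(|V_t|)$, Lemmas~\ref{lem:mantissa} and~\ref{lem:outage} give
\begin{equation}\label{eq:scheme2}
\GT(q)\le\frac12\ln\frac{\pi eq}2-h(|V_1|)+\frac12\ln(1+4\theta^2)+\frac{\lambda}{1-p}\Big(\ln\frac e{2\theta}+0.036\,\frac{\qb}q\Big).
\end{equation}

\subsubsection{The Range $q\ge1/2$}
Take $\theta=0.03$. The mantissa entropy is
\[
h(|V_1|)=\ln\frac{1-p}{\alpha}-\frac1{1-p}\int_\theta^1f(v)\ln(1-cv^2)\,dv .
\]
Over the whole interval,
\[
-\int_0^1f(v)\ln(1-cv^2)\,dv=\alpha\Big[\frac c3-\sum_{k\ge2}\frac{c^k}{k(k-1)(2k+1)}\Big].
\]
This exceeds $0.28037$ for $c=1$ and $0.21586$ for $c=\frac23$, and the interval $(0,\theta)$ contributes less than $2\cdot10^{-5}$. We obtain the following values, with the last four columns rounded up.
\[
\begin{array}{cc|c|cccc}
c&q&p&-h(|V_1|)&\nu&\lambda/(1-p)&\text{bound \eqref{eq:scheme2}}\\\hline
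1&0.5&0.044986\ldots&0.1580&1.048&0.0716&0.815\\
1&0.7&0.044986\ldots&0.1580&0.449&0.0254&0.805\\
2/3&0.7&0.038563\ldots&0.0662&0.446&0.0513&0.812\\
2/3&1&0.038563\ldots&0.0662&0&0&0.794
\end{array}
\]
For fixed $c$ and $\theta$, the last term of \eqref{eq:scheme2} is a product of two nonnegative, nondecreasing, convex functions of $\qb/q$. As $\qb/q$ is convex in $\ln q$, so is the whole bound. The endpoint values in the table therefore cover $[0.5,0.7]$ and $[0.7,1]$.

\subsubsection{The Limit $q\to1$}
Take $c=0$ and $\theta=\qb$. Then $p=\qb$, $h(|V_1|)=\ln q$ and $\nu=\qb/q^2$, and \eqref{eq:scheme2} gives \eqref{eq:near1}. This completes the proof of Theorem~\ref{thm:tx}.

\section{The Cost of Hidden Arrivals: Proof of Theorem~\ref{thm:converse}}\label{sec:converse}

An input of nearly maximal entropy must often spend more than one full battery in two consecutive slots. Each time it does so, it reveals a recharge, and this information does not belong to the message.

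Let the arrivals be Bernoulli, and keep the notation of Section~\ref{sec:upper}. For any strategy,
\begin{equation}\label{eq:leak}
I(U;Y^n)=h(Y^n)-h(N^n)-I(E^n;Y^n|U).
\end{equation}
For $t\ge2$, let $A_t$ be the event $\|(x_{t-1},x_t)\|>1+\sigma$, and put $\beta=H_2(q)/q$.

We first bound the last term of \eqref{eq:leak}. Given $(U,E^{t-1})$, the symbol $x_{t-1}$ is fixed, and $x_t$ equals $x_t^{(0)}$ or $x_t^{(1)}$ according to the value of $\xi_t$. Feasibility forces $\|(x_{t-1},x_t^{(0)})\|\le1$. Let $A_t'$ be the event $\|(x_{t-1},x_t^{(1)})\|>1+\sigma$. It is determined by $(U,E^{t-1})$, and $\Pr(A_t)=q\Pr(A_t')$.

On $A_t'$, the two possible values of $X_t$ differ by more than $\sigma\sqrt{\bar B}=\bar B^{1/4}$. So $Y_t$ identifies $\xi_t$ with error probability $o(1)$. By the chain rule and Fano's inequality,
\begin{equation}\label{eq:leak2}
\frac1nI(E^n;Y^n|U)\ge\frac1n\sum_{t=2}^nI(E_t;Y_t|U,E^{t-1})\ge\frac\beta n\sum_{t=2}^n\Pr(A_t)-o(1).
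\end{equation}

Next we bound $h(y^n)$. The pair $(y_{t-1},y_t)$ always lies in the square $[-1-3\sigma,1+3\sigma]^2$. Outside the event $A_t$, it lies in the inscribed disc. Consider the density proportional to $1$ on the disc and to $e^{-2\beta}$ on the rest of the square. Cross-entropy against it gives
\[
h(y_{t-1},y_t)\le\ln\big(\pi+(4-\pi)e^{-2\beta}\big)+2\ln(1+3\sigma)+2\beta\Pr(A_t).
\]
There are two ways to split $y^n$ into consecutive pairs, with single terms left at the ends. Averaging the two subadditivity bounds gives
\begin{equation}\label{eq:pairs}
\frac1nh(y^n)\le\frac12\ln\big(\pi+(4-\pi)e^{-2\beta}\big)+\frac\beta n\sum_{t=2}^n\Pr(A_t)+o(1).
\end{equation}

Substitute \eqref{eq:trunc}, \eqref{eq:leak2} and \eqref{eq:pairs} into \eqref{eq:leak}. The sums cancel, leaving
\[
\CT\le\frac12\ln\frac{\bar B\big(\pi+(4-\pi)e^{-2\beta}\big)}{2\pi e}+o(1).
\]
Since $\ln(1+\mu)\ge\ln(q\bar B)$, Theorem~\ref{thm:converse} follows.

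\section{Conclusion}

When the receiver observes the energy arrivals, the formula $\frac12\log(1+\mu)$ overestimates the capacity by at most $\frac12\log(\pi e/2)$, and this constant is optimal. When the receiver does not observe them, the optimal constant is strictly larger and lies between $1.06$ and $1.18$ bits.

Its exact value remains open. So does the question of whether Bernoulli arrivals are the worst case there for every $q$. Our mantissa distributions ignore past transmissions, and letting them adapt is a natural way to narrow the interval.

\appendix[Outage Frequency: Proof of Lemma~\ref{lem:outage}]

For a function $g$ on $[0,1]$, define
\[
(Dg)(b)=\int_0^{\sqrt b}f(v)\big[g(b-v^2)-g(b)\big]\,dv .
\]
Also let $F(b)=\int_{\sqrt b}^1f(v)\,dv=1-\alpha(b^{1/2}-cb^{3/2}/3)$.

\subsection{Reduction to a Drift Inequality}

Let $g$ be bounded, convex and nonincreasing, and condition on $m_t=b$. The outage probability is at most $F(b)/(1-p)$. Spending in slot $t$ raises $g$ by at most $(Dg)(b)/(1-p)$ on average, because the integrand in $Dg$ is nonnegative. Applying \eqref{eq:chord} to $-g$ gives
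\[
\frac1q\E\big[g(m_{t+1})-g(m_t)\,\big|\,m_t=b\big]\le\nu(Dg)(b)+g(1)-g(b).
\]
Suppose that
\begin{equation}\label{eq:drift}
F+\nu Dg+g(1)-g\le\lambda\qquad\text{on }[0,1].
\end{equation}
Then $(1-p)P_t+\frac1q\E[g(m_{t+1})-g(m_t)]\le\lambda$, and the lemma follows by summing over $t$.

We take
\[
g(b)=F(b)+\nu\Delta(b)+\eta b^2,\qquad \Delta=DF,
\]
where $\eta=0.0284\nu^2/(1+0.31\nu)$ if $c=1$, and $\eta=0$ otherwise. The value $\Delta(b)$ is the integral of $f(v_1)f(v_2)$ over the part of $[0,\sqrt b]^2$ where $v_1^2+v_2^2>b$. Hence
\[
\Delta(b)=\alpha^2\big(\delta_1b-\delta_2cb^2+\delta_3c^2b^3\big),\qquad
\delta_1=1-\frac\pi4,\quad\delta_2=\frac23-\frac\pi8,\quad\delta_3=\frac19-\frac\pi{96}.
\]
For $c=0,\frac23,1$, the value $\Delta(1)$ is $1-\frac\pi4$, $0.11041\ldots$ and $0.04279\ldots$, respectively. So $\nu\Delta(1)+\eta\le\lambda$.

\subsection{Convexity and Monotonicity}

We have
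\[
F''(b)=\frac\alpha4\big(b^{-3/2}+cb^{-1/2}\big)\ge\frac{\alpha c}{2b}\ge\alpha c\Big(1-\frac b2\Big),\qquad
-\Delta''(b)=\alpha^2c\,(2\delta_2-6\delta_3cb).
\]
Convexity of $g$ is immediate for $c=0$. Otherwise it suffices that $\nu\alpha(2\delta_2-6\delta_3cb)\le1-b/2$. Both sides are linear in $b$. For $\nu\le1.1$, the left side is below $0.91$ at $b=0$ and below $0.34$ at $b=1$. So $g$ is convex.

Next, $g'(1)=-\alpha(1-c)/2+\nu\Delta'(1)+2\eta$. For $c=0,\frac23,1$, the derivative $\Delta'(1)$ is at most $0.215$, $-0.07$ and $-0.22$, respectively. Also $2\eta\le0.07\nu$. Thus $g'(1)\le0$, and $g$ is nonincreasing.

\subsection{Verification of the Drift Inequality}

The left side of \eqref{eq:drift} equals
\begin{equation}\label{eq:residual}
\nu\Delta(1)+\eta+\big[\nu^2D\Delta-\eta\,(b^2-\nu Db^2)\big].
\end{equation}
We must show that the bracket is nonpositive. Direct integration gives
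\[
Db=-\alpha b^{3/2}\Big(\frac13-\frac{cb}5\Big),\quad
Db^2=-\alpha b^{5/2}\Big(\frac7{15}-\frac{9cb}{35}\Big),\quad
Db^3=-\alpha b^{7/2}\Big(\frac{19}{35}-\frac{89cb}{315}\Big).
\]
Therefore $(D\Delta)(b)=\alpha^3b^{3/2}\Pi(cb)$, where
\begin{align*}
\Pi(y)&=-\delta_1\Big(\frac13-\frac y5\Big)+\delta_2y\Big(\frac7{15}-\frac{9y}{35}\Big)-\delta_3y^2\Big(\frac{19}{35}-\frac{89y}{315}\Big)\\
&\approx-0.071534+0.170772y-0.113001y^2+0.022147y^3 .
\end{align*}
This cubic is concave on $[0,1]$, and it satisfies
\[
\Pi(\tfrac23)<-0.001,\qquad 0<\Pi(1)<0.0084,\qquad \Pi'(1)>0.011 .
\]
In particular, it is increasing on $[0,1]$. For $c\le\frac23$ we get $D\Delta\le0$, as required.

For $c=1$, the tangent at $1$ gives $\Pi(b)\le\Pi(1)-(1-b)\Pi'(1)\le b\,\Pi(1)$. Since $\alpha=\frac32$,
\[
\nu^2(D\Delta)(b)\le0.0284\,\nu^2b^{5/2},\qquad
b^2-\nu Db^2\ge b^{5/2}\Big(1+\frac{11}{35}\nu\Big)\ge b^{5/2}(1+0.31\nu).
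\]
By the choice of $\eta$, the bracket in \eqref{eq:residual} is nonpositive. This proves \eqref{eq:drift} and the lemma.

\end{document}
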